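\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathbf d}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title[Zariski equisingularity and analytic triviality]{Zariski equisingularity of Thom--Sebastiani sums and analytic triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zariski equisingularity, multiplicity sequence, Thom--Sebastiani sum, analytic triviality}
\subjclass[2020]{32S15, 14B05, 32S25}

\begin{document}

\begin{abstract}
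For every function germ $f$ with an isolated critical point we construct another one, $g$, such that a deformation $f_t$ of $f$ is analytically trivial if and only if the Thom--Sebastiani sum $f_t\oplus g$ is generically Zariski equisingular. A similar result, with products in place of sums, holds for arbitrary reduced hypersurfaces. Consequently the multiplicities of the successive generic discriminants of the sums $f\oplus g$, together with the Milnor number, determine the analytic type of $f$ up to finitely many possibilities. It also follows that Zariski equisingularity is not invariant under isometries of the ambient space.
\end{abstract}
\maketitle

In \cite{Za71,Za79} Zariski proposed to test the equisingularity of a family of hypersurface singularities by passing repeatedly to the discriminant of a generic corank one projection. The resulting condition holds at generic values of the parameter. It implies topological triviality, by Varchenko \cite{Va}, and Whitney's conditions, by Speder \cite{Sp}.

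In low dimensions one knows what this condition measures. For plane curves it is the constancy of the embedded topology, or equivalently of the Lipschitz geometry \cite{PT}. For surfaces in $\C^3$ it implies bi-Lipschitz triviality \cite{PP23}, and the preprint \cite{NP} gives the converse for normal surfaces. For surfaces there are also numerical criteria. Brian\c con and Henry \cite{BH} found one for isolated singularities. Recently Parusi\'nski and P\u aunescu \cite{PP26} showed that an arbitrary family of surfaces in $\C^3$ is generically Zariski equisingular exactly when the \emph{multiplicity sequence} $\mult^*$ of its successive discriminants is constant.

The multiplicity sequence makes sense in every dimension, see Section \ref{sec:mult}. We show that, once auxiliary variables are allowed, it detects every variation of the analytic type.

For germs $f$ and $g$ in disjoint sets of variables write $f\oplus g$ for their sum. A \emph{deformation} of $f$ is a germ $f_t(x)\in\C\{x,t\}$, $t\in(\C^l,0)$, with $f_0=f$ and $f_t(0)=0$. Our main result is proved in Section \ref{sec:main}.

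\begin{thm}\label{thm:main}
For every germ $f$ with an isolated critical point there is a germ $g$ with an isolated critical point such that, for all deformations $f_t$ of $f$, the following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $f_t$ is analytically trivial: $f_t=f\circ\theta_t$ for an analytic family of local automorphisms $\theta_t$ fixing the origin.
\item The multiplicity sequence $\mult^*(f_t\oplus g)$ is constant.
\item The family $f_t\oplus g$ is generically Zariski equisingular.
\end{enumerate}
Moreover, \textup{(i)} holds as soon as $f_t\oplus g$ is Zariski equisingular in generic linear coordinates.
\end{thm}

For hypersurface germs $V\subset\C^n$ and $W\subset\C^m$ let $V\boxtimes W=(V\times\C^m)\cup(\C^n\times W)$ be the hypersurface defined by the product of their equations. The next theorem makes no assumption on the singular locus.

\begin{thm}\label{thm:prod}
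For every reduced hypersurface germ $V=f^{-1}(0)\subset(\C^n,0)$, $n\ge2$, there are hypersurface germs $W_1,W_2,\dots$ such that, for all deformations $V_t=f_t^{-1}(0)$, the following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $V_t$ is analytically trivial: $f_t$ is a unit times $f\circ\theta_t$, with $\theta_t$ as above.
\item $\mult^*(V_t\boxtimes W_k)$ is constant for every $k$.
\item $V_t\boxtimes W_k$ is generically Zariski equisingular for every $k$.
\end{enumerate}
Equisingularity in generic linear coordinates again suffices for \textup{(i)}. If $V$ has an isolated singularity, a single $k$, depending only on $V$, is enough.
\end{thm}

\begin{rmk}
Whitney equisingularity behaves in the opposite way. For isolated singularities it is equivalent to the integral dependence of $\partial f/\partial t$ on the ideal $(x)(\partial f/\partial x)$, see \cite{Te73,BS76,Te77}, and so it passes from $f_t$ to every $f_t\oplus g$. By Theorem \ref{thm:main}, Zariski equisingularity has this property only for trivial families.
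\end{rmk}

We draw three consequences. The first says that no strengthening of Zariski's definition can restore this stability and still yield stratifications.

\begin{cor}\label{cor:nogo}
Consider a condition on families of isolated critical points that implies generic, or generic linear, Zariski equisingularity and is inherited by all the sums $f_t\oplus g$. Then it implies analytic triviality. In particular it fails at every point of Whitney's family $x_1x_2(x_1-x_2)(x_1-tx_2)$, $t\ne0,1$. The same holds for families of reduced hypersurfaces and the operation $\boxtimes$.
\end{cor}

\begin{cor}\label{cor:torelli}
Let $f$ have an isolated critical point. Up to analytic changes of coordinates there are only finitely many germs $f'$, in the same variables, such that $\mu(f')=\mu(f)$ and $\mult^*(f'\oplus g)=\mult^*(f\oplus g)$ for all $g$ with an isolated critical point.
\end{cor}

The last one rules out any extension to all dimensions of the metric characterizations in \cite{PT,NP}, whatever metric invariants one uses.

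\begin{cor}\label{cor:iso}
There are two algebraic families of complex hypersurface germs $X_t,X'_t\subset(\C^N,0)$ and a real linear isometry of $\C^N$, independent of $t$, that maps $X_t$ onto $X'_t$, such that $X'_t$ is generically Zariski equisingular and $X_t$ is not.
\end{cor}

The closest earlier results that we know are of two kinds. Particular examples show that Zariski's condition is stronger than Whitney's \cite{BS75} and is not stable under blowing up \cite{Lu}. On the other hand, Wirthm\"uller \cite{Wi} recovers an isolated singularity from the discriminant of its miniversal deformation, and Mather and Yau \cite{MY} recover it from its Tjurina algebra. Those are analytic objects, whereas in Corollary \ref{cor:torelli} each test $g$ returns only a list of integers. Our tests have many variables, and we do not know whether the finite ambiguity in that corollary really occurs.

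The idea of the proof is as follows. We build a hypersurface whose transversal sections contain all polynomial images, up to a given degree, of a finite sample of points of $V$. Whatever generic coordinates are chosen, one of these images lies on a copy of $V$ to high order. The trivialization of \cite{PP17} preserves this coincidence, and interpolation then identifies a finite jet of $V_t$ with that of $V$.

\section{Zariski equisingularity of hypersurface singularities}\label{sec:ZE}

\subsection{Successive discriminants}
Fix local coordinates $\xi=(\xi_1,\dots,\xi_N)$ and let $0\ne F\in\C\{\xi\}$. Put $G_N=F$. Given $G_j\in\C\{\xi_1,\dots,\xi_j\}$, let $d_j=\ord G_j(0,\dots,0,\xi_j)$, and stop if $j=1$ or $d_j\in\{0,\infty\}$. Otherwise let $F_j$ be the Weierstrass polynomial of $G_j$ in $\xi_j$. Let $G_{j-1}$ be its first generalized discriminant that is not identically zero, and let $i_j$ be the index of this discriminant. The generalized discriminants are universal polynomials in the coefficients of $F_j$, and $G_{j-1}$ is a constant multiple of the discriminant of $(F_j)_{red}$, see \cite[Appendix]{PP26}. We set
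\[
\dd(F,\xi)=(d_N,i_N,d_{N-1},i_{N-1},\dots)
\]
and order such sequences lexicographically.

\begin{defn}
A family $F_t$ with $F_t(0)=0$ is \emph{Zariski equisingular in the coordinates $\xi$} if $\dd(F_t,\xi)$ has no infinite entry and is independent of $t$ near $0$. It is \emph{generically Zariski equisingular} if this holds for all $\xi$ whose jet of some fixed order lies in a nonempty Zariski open set.
\end{defn}

This is the usual definition. Constancy means that the $F_j$ depend analytically on $t$ and remain Weierstrass polynomials at the origin, so that they form a Zariski equisingular system in the sense of \cite{PP17,Pa}.

\subsection{Wedges}
We use Zariski equisingularity only through the following theorem.

\begin{thm}[{\cite[Section 3]{PP17}, see also \cite{Pa}}]\label{thm:PP}
Let $F_t$ be Zariski equisingular in the coordinates $\xi$. There is a homeomorphism $(p,t)\mapsto(\Phi_t(p),t)$ between neighbourhoods of the origin in $\C^N\times\C^l$, holomorphic in $t$, with these properties.
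\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item $\Phi_0=\mathrm{id}$ and $\Phi_t(0)=0$.
\item For $\pi_j=(\xi_1,\dots,\xi_j)$ we have $\pi_j\circ\Phi_t=\Phi^j_t\circ\pi_j$, with $\Phi_t^j$ injective.
\item $C^{-1}|F_0|\le|F_t\circ\Phi_t|\le C|F_0|$ for a constant $C>0$.
\item $\Phi_t$ and $\Phi_t^{-1}$ take real analytic arcs to real analytic arcs. For such an arc $p(\sigma)$ with $p(0)=0$, the \emph{wedge} $\Phi_t(p(\sigma))$ is given by convergent power series in $(\sigma,t)$.
\end{enumerate}
\end{thm}

The next two lemmas are variants of arguments in \cite[Section 1]{PP17}.

\begin{lem}\label{lem:polar}
For each $j$, the sets $P_t=\{F_t=\partial F_t/\partial\xi_{j+1}=\dots=\partial F_t/\partial\xi_N=0\}$ satisfy $\Phi_t(P_0)=P_t$.
\end{lem}

\begin{proof}
A point belongs to $P_t$ if and only if $F_t$ has order at least $2$ on every real analytic arc that starts at this point and lies in a fibre of $\pi_j$. This property is preserved, by (Z2)--(Z4).
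\end{proof}

\begin{lem}\label{lem:hurwitz}
Let $\phi_t(p)$ be a map defined near the origin of $\C^j\times\C^l$, with values in $\C^j$, continuous, and holomorphic in $t$. Let $\Sigma\subset\C^j$ have empty interior. Let $p(\sigma)$ be an arc through the origin and put $\omega(\sigma,t)=\phi_t(p(\sigma))$. Suppose that $h$ is holomorphic on an open set containing $(\omega(\sigma,t),t)$ for $0<\sigma<\delta$, $|t|<\delta$, and that $h(\phi_t(p),t)=0$ implies $p\in\Sigma$. If $h(\omega(\sigma,t),t)\in\C\{\sigma,t\}$, then this series is either zero or a power of $\sigma$ times a unit.
\end{lem}

\begin{proof}
Fix $\sigma>0$ and choose $p_i\to p(\sigma)$ with $p_i\notin\Sigma$. On $|t|\le\delta/2$ the functions $h(\phi_t(p_i),t)$ are defined for large $i$, have no zeros, and converge uniformly. By Hurwitz's theorem their limit is zero or has no zeros in $|t|<\delta/2$. If the series is nonzero, write it as $\sigma^ah_1(\sigma,t)$ with $h_1(0,\cdot)\not\equiv0$. Then $h_1(\sigma,\cdot)$ has no zeros for small $\sigma>0$. By Hurwitz's theorem again, $h_1(0,0)\neq0$.
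\end{proof}

\section{The multiplicity sequence}\label{sec:mult}

This section is a routine extension of definitions and semicontinuity arguments of \cite{PP26} to all dimensions.

\begin{lem}\label{lem:semi}
Given $F$ and $\xi$, there is a polynomial $R$ in finitely many Taylor coefficients such that $R(F)\ne0$, and $\dd(F',\xi)\le\dd(F,\xi)$ whenever $R(F')\ne0$.
\end{lem}

\begin{proof}
Let $c_j$ be the coefficient of $\xi_j^{d_j}$ in $G_j$, or any nonzero coefficient of $G_j$ if $d_j=\infty$. Each Taylor coefficient of $F_j$ is a universal polynomial in $1/c_j$ and finitely many coefficients of $G_j$. Hence $c_j$ is given by a universal rational function of the coefficients of $F$, which depends only on $\dd(F,\xi)$ and the chosen monomial. Let $R$ be the product of the numerators of these functions. If $R(F')\neq0$ and the two sequences agree up to some place, then the next entry for $F'$ is at most the next entry for $F$.
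\end{proof}

\begin{defn}
The \emph{multiplicity sequence} $\mult^*(F)$ is the minimum of $\dd(F,\xi)$ over all local coordinates $\xi$. For a reduced hypersurface germ it is the multiplicity sequence of its equation.
\end{defn}

This is an analytic invariant. It has no infinite entry, since a linear change of $\xi_1,\dots,\xi_j$ makes $d_j$ finite without changing the earlier entries. By Lemma \ref{lem:semi} the minimum is attained on a nonempty Zariski open set of jets of coordinates, and $\mult^*$ is upper semicontinuous. In algebraic families this semicontinuity holds for the Zariski topology.

For a singular reduced surface in $\C^3$, a small generic linear change of minimizing coordinates is both minimizing and $\nu$-transverse in the sense of \cite{PP26}. So we recover the sequence defined there, with the extra entry $i_3=1$.

\begin{prop}\label{prop:easy}
If $\mult^*(F_t)$ is constant, then $F_t$ is generically Zariski equisingular.
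\end{prop}

\begin{proof}
If $\xi$ is minimizing for $F_0$ and $t$ is small, then
\[
\mult^*(F_t)\le\dd(F_t,\xi)\le\dd(F_0,\xi)=\mult^*(F_0).\qedhere
\]
\end{proof}

Thus (i)$\Rightarrow$(ii)$\Rightarrow$(iii) holds in both theorems, for any choice of $g$ or $W_k$. It remains to construct tests for which (iii) implies (i).

\section{The test hypersurface}\label{sec:test}

In this section $f\in\C\{x\}$, $x\in\C^n$, $n\ge2$, is a reduced nonunit, $V=f^{-1}(0)$, $\m=(x)$, and $k\geq1$ is fixed. We write $J(f)$ for the ideal generated by the partial derivatives with respect to $x$.

\subsection{Triviality of finite order}
The units and the local automorphisms act on $\C\{x\}/\m^k$ through an algebraic group. A deformation $f_t$ is \emph{$k$-trivial} if the class of $f_t$ lies in the orbit of $f$ for all small $t$.

\begin{lem}\label{lem:ktriv}
Let $I=(f_t)+\m J(f_t)\subset\C\{x,t\}$. If $f_t$ is $k$-trivial, then $\partial f_t/\partial t_j\in I+\m^k$ for all $j$. If $f_t$ is $k$-trivial for all $k$, or for one $k$ with $\m^{k-1}\subset(f)+\m J(f)$, then $V_t$ is analytically trivial.
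\end{lem}

\begin{proof}
The orbit map is a submersion onto the orbit. Hence $f_t\equiv a_t\cdot(f\circ\theta_t)$ modulo $\m^k$, with units $a_t$ and automorphisms $\theta_t$ analytic in $t$. It follows that $I+\m^k$ is the pull-back of $(f)+\m J(f)+\m^k$ by $\theta_t$. Differentiating the congruence in $t$ gives the first claim. In the two remaining cases we get $\partial f_t/\partial t_j\in I$, by Krull's theorem and by Nakayama's lemma respectively. So each $\partial/\partial t_j$ lifts to a holomorphic vector field tangent to $\{f_t=0\}$ and to $\{x=0\}$. The composition of their flows is a trivialization.
\end{proof}

\begin{lem}\label{lem:arcs}
There are analytic arcs $\gamma_1,\dots,\gamma_e\colon(\C,0)\to(V,0)$ and an integer $r\ge k$ such that every $h\in\C\{x\}$ with $\ord(h\circ\gamma_i)\ge r$ for all $i$ lies in $(f)+\m^k$.
\end{lem}

\begin{proof}
We may assume that $f$ is a Weierstrass polynomial of degree $d$ in $x_n$, with discriminant $\Delta\ne0$. Choose finitely many $v\in\C^{n-1}$ with $\Delta(\tau v)\not\equiv0$, such that no nonzero form of degree less than $k$ vanishes at all of them. Take for the $\gamma_i$ the $d$ distinct lifts to $V$ of each arc $\tau^{d!}v$. Write $h\equiv\sum_{j<d}h_jx_n^j$ modulo $f$, with $h_j$ independent of $x_n$. Inverting a Vandermonde matrix gives $\ord h_j(\tau^{d!}v)\ge r-C$, where $C$ does not depend on $h$ or $r$. If $r\geq C+k\,d!$, the homogeneous parts of $h_j$ of degree less than $k$ vanish at every $v$, and so are zero.
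\end{proof}

\subsection{Construction}
Put $L=4r+3k+1$ and $L_1=neL(L+3)$. Let $\mathcal P$ be the vector space of polynomial maps $(\C^n,0)\to(\C^n,0)$ of degree at most $L$. The \emph{test space} is
\[
\E=\C\times\mathcal P\times\C^n\times\C^n\ \ni\ p=(s,y,z,\kappa),\qquad m=\dim\E .
\]
For $\nu=(i,c)$ with integers $1\le i\le e$ and $1\le c\le L$, define the analytic map
\[
a_\nu(s,y)=s^2\,y\bigl(s^{-3}\gamma_i(cs^4)\bigr)\in\C^n .
\]

\begin{defn}\label{def:test}
The \emph{test function} $H$ of $(f,k)$ is the product of the distinct functions among the components $z_j-a_{\nu,j}(s,y)$ of the maps $z-a_\nu$. We put $W_k=H^{-1}(0)\subset(\E,0)$.
\end{defn}

\subsection{Rigidity}
Let $b\colon(\E,0)\to(\C^{m-n},0)$ be a submersion and $\lambda\colon\E\to\C^n$ a linear map. We assume:
\begin{equation}\label{eq:gp}
z \text{ and } \lambda \text{ are invertible on } \ker d_0b,\quad\text{and }\ \partial\lambda/\partial\kappa \text{ is invertible.}
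\end{equation}
Let $Y_0\in\mathcal P$ be the invertible linear map with $z=Y_0\circ\lambda$ on $\ker d_0b$. Let $p_0=(1,Y_0,0,K_0)$, where $K_0$ is determined by $\lambda(p_0)=0$.

We work near the direction $p_0$, in the chart $p=\ep(1,Y,Z,K)$ of the blow-up of the origin. A function is \emph{conic} if it is analytic in $(\ep,Y,Z,K,t)$ near $(0,Y_0,0,K_0,0)$. Put $\ell=\lambda(1,Y,Z,K)$. We consider a map
\begin{equation}\label{eq:Psi}
\Psi(p,t)=\ep X,\qquad X \text{ conic},\qquad X\equiv\ell\ \bmod\ (\ep,t)+(\ell)^2 .
\end{equation}
The basic example is an analytic map $\Psi\colon(\E,0)\to(\C^n,0)$ with differential $\lambda$.

\begin{prop}\label{prop:rigid}
Let $f_t$ be a deformation of $f$, and let $b,\lambda,\Psi$ satisfy \eqref{eq:gp} and \eqref{eq:Psi}. Suppose that to each analytic arc $p(\sigma)=\sigma p_0+O(\sigma^2)$ there is assigned an analytic map $\omega(\sigma,t)\in\E$, with $\omega(\sigma,0)=p(\sigma)$ and $\omega(0,t)=0$, so that:
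\begin{enumerate}[label=\textup{(\alph*)}]
\item $b\circ\omega$ depends only on $b\circ p$;
\item if $\ord(H\circ p)\le L_1$, then $H\circ\omega$ is a power of $\sigma$ times a unit;
\item if $f(\Psi(p,0))\equiv0\bmod\sigma^L$, then $f_t(\Psi(\omega,t))\equiv0\bmod\sigma^L$.
\end{enumerate}
Then $f_t$ is $k$-trivial.
\end{prop}

\begin{proof}
\emph{Step 1. A coordinate on the fibres of $b$.}
By \eqref{eq:gp}, $(b,z)$ is a system of coordinates on $\E$. On the fibre of $b$ through $q=\ep(1,Y,0,K)$ consider the point $(s,y,z,\kappa)$ with $z=\ep^3\zeta$. It differs from $q$ by $\ep^3$ times an analytic function of $(\ep,Y,K,\zeta)$ that vanishes for $\zeta=0$. In particular $s/\ep\equiv1$ and $y/s\equiv Y$ modulo $\ep^2$. Hence the equation
\[
z=s^2\,y(\ep^3v/s^3),\qquad v\in(\C^n,0),
\]
is analytic after division by $\ep^3$, and reduces to $\zeta=Y(v)$ for $\ep=0$. It therefore defines a change of coordinate $v\mapsto\zeta$ that fixes $0$ and is analytic in $(\ep,Y,K)$. Denote the corresponding point of the fibre by $\langle q,v\rangle$. At this point
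\begin{equation}\label{eq:node}
z-a_\nu(s,y)=M_\nu\cdot\bigl(\ep^3v-\gamma_i(cs^4)\bigr),
\end{equation}
where $M_\nu$ is a matrix, analytic in $(\ep,Y,K,v)$ and equal to $Y_0$ at $(0,Y_0,K_0,0)$. We can also write
\[
\Psi(\langle q,v\rangle,t)=\Psi(q,t)+\ep^3\,\Theta(q,v,t),\qquad\Theta(q,0,t)=0,
\]
with $\Theta$ analytic in $(\ep,Y,K,v,t)$. The differential of $\Psi$ with respect to $p$ is conic, and by \eqref{eq:Psi} it equals $\lambda$ on $\{\ep=0,\ t=0,\ \ell=0\}$. On this set, therefore, $\Theta=Y_0^{-1}Y(v)$.

\emph{Step 2. A coincidence at $t=0$.}
Since $\partial\lambda/\partial\kappa$ is invertible, we can solve $X(\ep,Y,0,K,0)=0$ for $K=K(\ep,Y)$. For $\ep=0$ this equation is equivalent to $\ell=0$. Next we require that the $L$-jet of $v\mapsto\Theta(q,v,0)$ be the identity. This is an equation with values in $\mathcal P$, which for $\ep=0$ reads $Y_0^{-1}Y=\mathrm{id}$. The implicit function theorem solves it for $Y=Y(\ep)$. Setting $\ep=\sigma$, we obtain an arc $q(\sigma)=\sigma p_0+O(\sigma^2)$ in $\{z=0\}$ with
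\begin{equation}\label{eq:match}
\Psi(q(\sigma),0)=0,\qquad\Theta(q(\sigma),v,0)\equiv v\ \bmod\ (v)^{L+1}.
\end{equation}

For each $\nu=(i,c)$, the equation $v=\sigma^{-3}\gamma_i(cs^4)$ at the point $\langle q(\sigma),v\rangle$ has an analytic solution $v_\nu(\sigma)=O(\sigma)$, because its right side is divisible by $\sigma$. For a general $\eta\in\C^n$ put
\[
p_\nu(\sigma)=\langle q(\sigma),\,v_\nu(\sigma)+\sigma^L\eta\rangle=\sigma p_0+O(\sigma^2).
\]
By \eqref{eq:node}, the term $\sigma^L\eta$ changes every $z-a_{\nu'}$ by $\sigma^{L+3}(Y_0\eta+O(\sigma))$. So along $p_\nu$ all factors of $H$ have order at most $L+3$, and the components of $z-a_\nu$ have order exactly $L+3$. In particular $\ord(H\circ p_\nu)\le L_1$. Moreover $\sigma^3v_\nu(\sigma)\in V$, so \eqref{eq:match} gives $f(\Psi(p_\nu,0))\equiv0\bmod\sigma^L$.

\emph{Step 3. The coincidence persists.}
Let $\omega_\nu$ be assigned to $p_\nu$. By (a) there is one analytic map $q(\sigma,t)\in\{z=0\}$ with $b\circ q=b\circ\omega_\nu$ for all $\nu$. It vanishes for $\sigma=0$, and its first coordinate $\ep$ is $\sigma$ times a unit. We use $(\ep,t)$ as parameters from now on.

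By (b), every factor of $H$ is a power of $\ep$ times a unit along $\omega_\nu$. Hence $z-a_\nu\equiv0\bmod\ep^L$ along $\omega_\nu$. Since $a_\nu\equiv0\bmod\ep^4$ there, we have $\omega_\nu=\langle q,v\rangle$ with $v\equiv0\bmod\ep$. Then \eqref{eq:node} gives
\[
\ep^3v\equiv\gamma_i(c_\nu\ep^4)\ \bmod\ \ep^L,\qquad\text{where } c_\nu=c\,(s/\ep)^4\equiv c\ \bmod\ \ep .
\]
For $\ep\ne0$ define germs at $x=0$ by
\[
\theta(x)=\ep^3\,\Theta(q,x/\ep^3,t),\qquad h(x)=f_t\bigl(\Psi(q,t)+\theta(x)\bigr).
\]
Then $h(\ep^3v)=f_t(\Psi(\langle q,v\rangle,t))$. So (c) and the last congruence give
\begin{equation}\label{eq:vanish}
h\bigl(\gamma_i(c_\nu\ep^4)\bigr)\equiv0\ \bmod\ \ep^L\qquad\text{for all }\nu=(i,c).
\end{equation}

\emph{Step 4. Interpolation.}
Write $h(\gamma_i(\tau))=\sum_jh_{ij}\tau^j$. The function $h(\gamma_i(\ep^3\tau))$ is analytic in $(\ep,\tau,t)$, so $\ep^{3j}h_{ij}\in\C\{\ep,t\}$. Thus \eqref{eq:vanish} becomes
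\[
\sum_{j<L}\ep^{4j}h_{ij}\,c_\nu^j\equiv0\ \bmod\ \ep^L,\qquad c=1,\dots,L .
\]
The Vandermonde determinant of this system is a unit. Hence $h_{ij}=O(\ep^{L-4r})=O(\ep^{3k+1})$ for $j<r$. By Lemma \ref{lem:arcs}, the class of $h$ modulo $(f)+\m^k$ is a fixed linear function of these $h_{ij}$. Therefore
\[
h\equiv af+R\ \bmod\ \m^k,
\]
where $a\in\C\{x\}$, and $R$ is a polynomial of degree less than $k$ with coefficients $O(\ep^{3k+1})$.

The map $\Theta$ is invertible in $v$, so the Taylor coefficients of degree $j$ of $\theta^{-1}$ are $O(\ep^{3-3j})$. Fix a small $t$ and let $\ep\to0$. Then $R\circ\theta^{-1}\to0$ in $\C\{x\}/\m^k$. Also $h\circ\theta^{-1}\to f_t$, because $\Psi(q,t)\to0$. So the class of $f_t$ is a limit of classes $(af)\circ\theta^{-1}$. Since units are dense, these lie in the closure of the orbit of $f$. An orbit of an algebraic group is open in its closure, and hence $f_t$ lies in the orbit for small $t$.
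\end{proof}

\section{Products of hypersurfaces}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
Take $W_k$ from Definition \ref{def:test} and put $F_t=f_t(x)H(p)$ on $\C^n\times\E$. We impose two conditions on coordinates $\xi_1,\dots,\xi_{n+m}$. First, $\pi_n^{-1}(0)$ is the graph of a map $\Psi\colon(\E,0)\to(\C^n,0)$, and we identify this graph with $\E$. Second, $\lambda=d_0\Psi$ and the restriction $b$ of $(\xi_{n+1},\dots,\xi_m)$ to the graph satisfy \eqref{eq:gp}. These are Zariski open conditions on the linear part of $\xi$. They can be met, since $\lambda$ and $\ker d_0b$ can be prescribed freely.

If $F_t$ is Zariski equisingular in generic, or generic linear, coordinates, then it is so in some $\xi$ of this kind. By (Z1) and (Z2), $\Phi_t$ preserves the graph, and the wedges $\omega=\Phi_t(p(\sigma))$ satisfy condition (a) of Proposition \ref{prop:rigid}. By (Z3), Lemma \ref{lem:hurwitz} applies to the functions $H$ and $f_t\circ\Psi$, with $\Sigma=\{(f\circ\Psi)H=0\}$. This gives (b) and (c). So $f_t$ is $k$-trivial, and Lemma \ref{lem:ktriv} completes the proof.
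\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

The hypersurface $\{f_t\oplus g=0\}$ has no components that could play the roles of $V_t$ and $W_k$. We shall find close approximations of both among the sheets of the critical value set of a projection.

\subsection{The function $g$}
Put
\begin{equation}\label{eq:g0}
g_0=\sum_{i=1}^{\mu(f)}\bigl(\alpha_i^5+\beta_i^5+\alpha_i^2\beta_i^2\bigr).
\end{equation}
By the splitting lemma \cite{GLS} there are coordinates $(x',x)\in\C^{n'}\times\C^n$, $n\ge2$, in which
\[
f\oplus g_0=x'\cdot x'+\tilde f(x),\qquad\tilde f\in\m^3 .
\]
Here $x'\cdot x'$ is the sum of squares. Let $\mu=\mu(\tilde f)$. Let $\E,H,L,L_1$ be the data of Section \ref{sec:test} for $\tilde f$ and $k=\mu$, and set $E=\mu(L_1+4)+1$. With new variables $w$ and $u=(u_0,\dots,u_n)$, define the cubic form
\[
\Gamma=(w-s)\Bigl(u_0w+\sum_{i=1}^nu_i\kappa_i\Bigr)+w\sum_{i=1}^nu_i^2 .
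\]
Let $\rho$ be a general linear combination of the $2E$-th powers of the coordinates of $(p,u,w)$, and put
\[
g=g_0\oplus(\Gamma+s^EH+\rho).
\]
By the Bertini--Sard theorem $g$ has an isolated critical point. It depends only on $f$.

In the space $\C^N$ of all the variables $(x',x,p,u,w)$ consider the $m$-dimensional subspaces
\[
A=\{x'=0,\ x=0,\ u=0,\ w=s\},\qquad B=\{x'=0,\ \kappa=0,\ u=0,\ w=0\}.
\]
We identify $A$ with $\E$. The form $\Gamma$ vanishes to second order along both subspaces. Its quadratic parts along $A$ and along $B$ are, respectively,
\begin{equation}\label{eq:quad}
(w-s)\Bigl(su_0+\sum_{i\ge1}\kappa_iu_i\Bigr)+s\sum_{i\ge1}u_i^2
\qquad\text{and}\qquad
-s\Bigl(u_0w+\sum_{i\ge1}u_i\kappa_i\Bigr).
\end{equation}
For $s\neq0$ the first is nondegenerate in $(u,w-s)$, and the second in $(\kappa,u,w)$.

\subsection{General position}\label{ssec:gp}
Given coordinates $\xi$ on $\C^N$, write $\pi=\pi_m$. We require that $\pi$ restrict to local isomorphisms on $A$ and on $B$. Each $p\in A$ then has a partner $p^B\in B$ with $\pi(p^B)=\pi(p)$. Let $T\colon A\to B$ be the differential of $p\mapsto p^B$ at the origin. We require further that $\lambda=x\circ T$ and $b=\pi_{m-n}|_A$ satisfy \eqref{eq:gp}.

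These are Zariski open conditions on the linear part of $\xi$, and they can be met. Indeed, any isomorphism $T$ that is the identity on $A\cap B$ occurs: take for $\ker d_0\pi$ the sum of $\{p-Tp: p\in A\}$ and the $(x',u)$-space. After that, $\ker d_0b$ can be any $n$-dimensional subspace of $A$.

The intersection $A\cap B$ is the $(y,z)$-space. So $T$ induces an isomorphism $(s,\kappa)\mapsto(x,s)$ between the quotients. Since $s(p_0)=1$ and $x(Tp_0)=0$, it follows that
\begin{equation}\label{eq:snonzero}
s(Tp_0)\ne0 .
\end{equation}

\subsection{The two sheets}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:mult} it suffices to prove (i) when $F_t=f_t\oplus g$ is Zariski equisingular in one system $\xi$ as in \ref{ssec:gp}. Let $\Phi$ be given by Theorem \ref{thm:PP}.

The Milnor number is an invariant of the embedded topological type \cite{Le,Te73} and is multiplicative under $\oplus$. So $\mu(f_t)$ is constant. By the splitting lemma with parameters we may write
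\[
f_t\oplus g_0=x'\cdot x'+\tilde f_t(x),
\]
after a $t$-dependent change of $(x',x)$ that fixes the origin and is the identity for $t=0$. This change does not affect $A$ or $b$, while $B$ and $p^B$ now depend analytically on $t$. A family with constant Milnor number has constant multiplicity \cite{FP}, so $\tilde f_t\in\m^3$. By Lemma \ref{lem:free} we also have $|x|^\mu\le C|\nabla\tilde f_t(x)|$, uniformly in $t$.

Identify $\E=A$ with $\C^m$ by $\pi$, and assign to an arc $p(\sigma)$ the wedge $\omega=\Phi^m_t(p(\sigma))$. Condition (a) of Proposition \ref{prop:rigid} follows from (Z2). Let $P_t$ be as in Lemma \ref{lem:polar} with $j=m$, and put $\Sigma=\pi(P_0)$. By Sard's theorem $\Sigma$ has empty interior. By Lemma \ref{lem:polar} and (Z2), $\Phi_t^m(p)\in\pi(P_t)$ implies $p\in\Sigma$. So Lemma \ref{lem:hurwitz} gives:
\begin{itemize}
\item[$(*)$] Let $D(p,t)$ be a conic function which, for $\ep\ne0$, is a product of values of $F_t$ at critical points, near the origin, of its restriction to the fibre $\pi^{-1}(\pi(p))$. Then $D(\omega,t)$ is zero or a power of $\sigma$ times a unit.
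\end{itemize}

\emph{The sheet near $A$: condition \textup{(b)}.}
Let $p=\ep(1,Y,Z,K)\in A$. Near $p$ we parametrize the fibre of $\pi$ by
\[
x'=\ep S',\qquad x=\ep S,\qquad(u,w-s)=\ep U,
\]
with $S',S,U$ small. All ambient coordinates are then divisible by $\ep$, and on the fibre
\[
F_t=\ep^2S'\cdot S'+\tilde f_t(\ep S)+\ep^3Q+\ep^EG .
\]
Here $Q$ and $G$ are analytic in $(S',S,U)$ and the conic variables. We have $Q\in(U)^2$, and its Hessian in $U$ is nondegenerate by \eqref{eq:quad}. At $(S',S,U)=0$ we have $G=H(p)+O(\ep^E)$.

By the implicit function theorem, the equations $\ep^{-2}\partial_{S'}F_t=0$ and $\ep^{-3}\partial_UF_t=0$ determine $S'$ and $U$ as analytic functions of the other variables. These functions are divisible by $\ep^{E-3}$, because $(S',U)=0$ is a solution modulo $\ep^{E-3}$. Substitution gives
\[
F_t=\tilde f_t(\ep S)+\ep^EG_1,\qquad G_1=H(p)+O\bigl(|S|+|\ep|^{E-4}\bigr).
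\]
The remaining equations for a critical point are
\[
\nabla\tilde f_t(\ep S)+\ep^{E-1}\partial_SG_1=0 .
\]
On a small fixed sphere $|S|=\delta$ the first term is at least a positive constant times $|\ep|^\mu$, and so dominates the second. By Rouch\'e's theorem there are $\mu$ solutions inside this sphere, counted with multiplicity, for all small $\ep\ne0$. Each of them satisfies $|\ep S|^\mu=O(|\ep|^{E-1})$, that is, $|\ep S|=O(|\ep|^{L_1+4})$.

For fixed $t$ we have the classical inequality $|\tilde f_t(x)|\le C_t|x|\,|\nabla\tilde f_t(x)|$ near $0$, see \cite{Te73}. Hence each of the $\mu$ critical values equals
\[
\ep^E\bigl(H(p)+O(|\ep|^{L_1+1})\bigr).
\]
Their product $D$ is holomorphic for $\ep\ne0$ and bounded, so it is conic. For fixed $t$ let $a(t)$ be the order of $H\circ\omega$ in $\sigma$. The order of $D(\omega,t)$ is $\mu(E+a(t))$ if $a(t)\le L_1$, and is greater than $\mu(E+L_1)$ otherwise. If $a(0)\le L_1$, then $(*)$ shows that $a(t)$ is constant. This proves (b).

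\emph{The sheet near $B$: condition \textup{(c)}.}
Near $p^B$ we parametrize the same fibre by
\[
x'=\ep S',\qquad(\kappa,u,w)=\ep U .
\]
On it $x=\ep\chi(S',U)$, with $\chi$ analytic in all the variables. The conic map $\chi_0=\chi(0,0)=x(p^B)/\ep$ is congruent to $\ell$ modulo $(\ep,t)$. Put $\varphi(S)=\ep^{-3}\tilde f_t(\ep S)$. This function is analytic in $(S,\ep,t)$ and lies in $(S)^3$. On the fibre
\[
F_t=\ep^2S'\cdot S'+\ep^3R,\qquad R=\varphi(\chi)+Q+\ep^{E-3}G,
\]
with new analytic functions $Q\in(U)^2$ and $G$. The Hessian of $Q$ in $U$ is nondegenerate by \eqref{eq:quad} and \eqref{eq:snonzero}.

With $S'=\ep S''$, the equations for a critical point become
\[
2S''+\partial_{S'}R=0,\qquad\partial_UR=0 .
\]
At the centre of the conic chart they hold for $(S'',U)=0$, and their Jacobian in $(S'',U)$ is invertible there. So they have a conic solution. Let $I$ be the ideal generated by the components of $\nabla\varphi(\chi_0)$. Modulo $I+(\ep^{E-3})$ the equations are satisfied by $(S'',U)=0$. Hence the components of the solution lie in this ideal. The critical value $D$ therefore satisfies
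\[
\ep^{-3}D=\ep\,S''\cdot S''+R\ \equiv\ \varphi(\chi_0)\ \bmod\ I^2+(\ep^{E-3}).
\]
By Lemma \ref{lem:tougeron} there is a conic map $X\equiv\chi_0\bmod I$ with
\[
D\equiv\ep^3\varphi(X)=\tilde f_t(\ep X)\ \bmod\ \ep^E .
\]
Since $I\subset(\chi_0)^2$, the map $\Psi=\ep X$ satisfies \eqref{eq:Psi}. As $E\ge L$, condition (c) for $\tilde f_t$ follows from $(*)$.

\emph{Conclusion.}
By Proposition \ref{prop:rigid}, $\tilde f_t$ is $k$-trivial with $k=\mu$. Since $\m^\mu\subset J(\tilde f_t)$, Lemma \ref{lem:ktriv} gives $\partial\tilde f_t/\partial t_j\in(\tilde f_t)+J(\tilde f_t)$. A $t$-dependent change of coordinates alters a $t$-derivative only by an element of the Jacobian ideal, and $x'\cdot x'$ lies in that ideal. So in the original coordinates
\[
\partial f_t/\partial t_j\in(f_t\oplus g_0)+J(f_t\oplus g_0)
\]
for all $j$ and all small $t$. By Lemma \ref{lem:right}, $f_t$ is analytically trivial.
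\end{proof}

\section{Proofs of the corollaries}

Corollary \ref{cor:nogo} follows at once from the two theorems, because the cross-ratio of the four lines is nowhere locally constant.

\begin{proof}[Proof of Corollary \ref{cor:torelli}]
Suppose there are infinitely many pairwise inequivalent germs $f'$ as in the statement. By finite determinacy \cite{GLS} we may represent them by a set $\mathcal C$ of polynomials of degree at most $\mu(f)+1$. The Zariski closure of $\mathcal C$ has an irreducible component $\mathcal Z$ of positive dimension, and $\mathcal C\cap\mathcal Z$ is dense in $\mathcal Z$. Choose a smooth point $f'\in\mathcal C$ of $\mathcal Z$, and let $g$ be given by Theorem \ref{thm:main} for $f'$.

The function $h\mapsto\mult^*(h\oplus g)$ is Zariski upper semicontinuous on $\mathcal Z$ and constant on the dense set $\mathcal C\cap\mathcal Z$. So it is constant near $f'$. By Theorem \ref{thm:main}, a neighbourhood of $f'$ in $\mathcal Z$ consists of germs equivalent to $f'$. The equivalence class of $f'$ is an orbit in the jet space, and so is constructible. It therefore contains a dense Zariski open subset of $\mathcal Z$, and with it infinitely many elements of $\mathcal C$. This is a contradiction.
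\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
Let $f_\alpha=x_1x_2(x_1-x_2)(x_1-\alpha x_2)$ and fix a large $k$. Lemma \ref{lem:arcs} holds for the four lines with $r=k$. The test function $H_\alpha$ is then a polynomial with coefficients in $\mathbb Z[\alpha]$. Choose $\alpha$ so that $\alpha$ and $\bar\alpha$ are algebraically independent over $\mathbb Q$, and put
\[
X_t=\{f_{\alpha+t}(x)H_\alpha(p)=0\},\qquad X'_t=\{f_{\alpha+t}(x)H_{\bar\alpha}(p)=0\}.
\]
The isometry $(x,p)\mapsto(x,\bar p)$ maps $X_t$ onto $X'_t$. By Theorem \ref{thm:prod}, $X_t$ is not generically Zariski equisingular.

The minimum defining $\mult^*$ is attained in polynomial coordinates. So $\mult^*$ of a polynomial is unchanged when a field automorphism of $\C$ is applied to its coefficients. Hence $\mult^*(X'_t)=\mult^*(X'_0)$ whenever $\alpha+t$ is transcendental over $\mathbb Q(\bar\alpha)$. Such $t$ are dense, so upper semicontinuity shows that $\mult^*(X'_t)$ is constant near $0$. By Proposition \ref{prop:easy}, $X'_t$ is generically Zariski equisingular.
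\end{proof}

\appendix
\section{Jacobian ideals}

The first lemma is a form of Tougeron's implicit function theorem \cite{To}.

\begin{lem}\label{lem:tougeron}
Let $\varphi\in(S)^3\subset\C\{S,\tau\}$, $S\in\C^n$, and let $\chi\in\C\{\tau\}^n$ with $\chi(0)=0$. Let $I\subset\C\{\tau\}$ be generated by the components of $v=\nabla_S\varphi(\chi,\tau)$. If $D\equiv\varphi(\chi,\tau)\bmod I^2$, then $D=\varphi(X,\tau)$ for some $X\equiv\chi\bmod I$.
\end{lem}

\begin{proof}
Write $D=\varphi(\chi,\tau)+v^{\mathsf T}Cv$ and
\[
\varphi(\chi+\eta,\tau)=\varphi(\chi,\tau)+v^{\mathsf T}\eta+\eta^{\mathsf T}Q(\eta,\tau)\,\eta,
\]
with analytic matrices $C$ and $Q$, $Q(0,0)=0$. The map $X=\chi+Mv$ has the required property if $M+M^{\mathsf T}Q(Mv,\tau)M=C$. For $\tau=0$ this equation reads $M=C(0)$, so it has an analytic solution $M(\tau)$.
\end{proof}

In the next two lemmas $f_t$ is a deformation of an isolated critical point, with constant Milnor number $\mu$ at the origin.

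\begin{lem}\label{lem:free}
If $h\in\C\{x,t\}$ satisfies $h(\cdot,t)\in J(f_t)\subset\C\{x\}$ for each small $t$, then $h\in J(f_t)\subset\C\{x,t\}$. In particular $\m^\mu\subset J(f_t)$ in $\C\{x,t\}$.
\end{lem}

\begin{proof}
The complete intersection $\C\{x,t\}/J(f_t)$ is a free $\C\{t\}$-module of rank $\mu$. Since $\mu$ is constant, $f_t$ has no critical point other than $0$ in a fixed ball, and the fibres of this module are the Milnor algebras at $0$. A section that vanishes in every fibre is zero. Finally, $\m^\mu$ vanishes in a local algebra of dimension $\mu$.
\end{proof}

\begin{lem}\label{lem:right}
Let $g_0$ be given by \eqref{eq:g0}. If $\partial f_t/\partial t_j\in(f_t\oplus g_0)+J(f_t\oplus g_0)$ for all $j$ and all small $t$, then $f_t$ is analytically trivial.
\end{lem}

\begin{proof}
The germ $\alpha^5+\beta^5+\alpha^2\beta^2$ has Milnor number $11$ and Tjurina number $10$, so it is nonzero in its Milnor algebra. The Milnor algebra of a sum is the tensor product of the Milnor algebras of the summands. By the multinomial formula, $g_0^{\mu}\neq0$ in the Milnor algebra of $g_0$. Let $a\ge\mu$ be maximal with $g_0^a\ne0$ there.

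Fix $t$. Since $f_t^\mu=0$ in the Milnor algebra of $f_t$, the element
\[
\sum_{i=0}^a(-1)^if_t^i\otimes g_0^{a-i}
\]
annihilates $f_t\otimes1+1\otimes g_0$. By assumption it then annihilates $(\partial f_t/\partial t_j)\otimes1$. As $1,g_0,\dots,g_0^a$ are linearly independent, the coefficient of $g_0^a$ gives $\partial f_t/\partial t_j\in J(f_t)$.

By Lemma \ref{lem:free} this inclusion holds in $\C\{x,t\}$. So each $\partial/\partial t_j$ lifts to a holomorphic vector field that annihilates the function $f_t(x)$. The flows of these fields trivialize the family, and they preserve its critical locus $\{x=0\}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} J. Brian\c con and J.-P. Henry, \emph{\'Equisingularit\'e g\'en\'erique des familles de surfaces \`a singularit\'e isol\'ee}, Bull. Soc. Math. France 108 (1980), 259--281.
\bibitem{BS75} J. Brian\c con and J.-P. Speder, \emph{Familles \'equisinguli\`eres de surfaces \`a singularit\'e isol\'ee}, C. R. Acad. Sci. Paris 280 (1975), A1013--A1016.
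\bibitem{BS76} J. Brian\c con and J.-P. Speder, \emph{Les conditions de Whitney impliquent $\mu^*$ constant}, Ann. Inst. Fourier 26 (1976), 153--163.
\bibitem{FP} J. Fern\'andez de Bobadilla and T. Pe{\l}ka, \emph{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann. of Math. 200 (2024), 153--299.
\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.
\bibitem{Le} L\^e D\~ung Tr\'ang, \emph{Topologie des singularit\'es des hypersurfaces complexes}, Ast\'erisque 7--8 (1973), 171--182.
\bibitem{Lu} I. Luengo, \emph{A counterexample to a conjecture of Zariski}, Math. Ann. 267 (1984), 487--494.
\bibitem{MY} J. Mather and S. S.-T. Yau, \emph{Classification of isolated hypersurface singularities by their moduli algebras}, Invent. Math. 69 (1982), 243--251.
\bibitem{NP} W. Neumann and A. Pichon, \emph{Lipschitz geometry of complex surfaces: analytic invariants and equisingularity}, arXiv:1211.4897.
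\bibitem{Pa} A. Parusi\'nski, \emph{Algebro-geometric equisingularity of Zariski}, in Handbook of Geometry and Topology of Singularities II, Springer, 2021; arXiv:2010.08927.
\bibitem{PP17} A. Parusi\'nski and L. P\u aunescu, \emph{Arc-wise analytic stratification, Whitney fibering conjecture and Zariski equisingularity}, Adv. Math. 309 (2017), 254--305.
\bibitem{PP23} A. Parusi\'nski and L. P\u aunescu, \emph{Lipschitz stratification of complex hypersurfaces in codimension 2}, J. Eur. Math. Soc. 25 (2023), 1743--1781.
\bibitem{PP26} A. Parusi\'nski and L. P\u aunescu, \emph{Zariski equisingularity of surface singularities in $\C^3$ by a local invariant}, arXiv:2602.15192.
\bibitem{PT} F. Pham and B. Teissier, \emph{Fractions lipschitziennes d'une alg\`ebre analytique complexe et saturation de Zariski}, pr\'epublication, \'Ecole Polytechnique, 1969.
\bibitem{Sp} J.-P. Speder, \emph{\'Equisingularit\'e et conditions de Whitney}, Amer. J. Math. 97 (1975), 571--588.
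\bibitem{Te73} B. Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque 7--8 (1973), 285--362.
\bibitem{Te77} B. Teissier, \emph{Vari\'et\'es polaires I}, Invent. Math. 40 (1977), 267--292.
\bibitem{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.
\bibitem{Va} A. N. Varchenko, \emph{Theorems on the topological equisingularity of families of algebraic varieties and families of polynomial mappings}, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 957--1019.
\bibitem{Wi} K. Wirthm\"uller, \emph{Singularities determined by their discriminant}, Math. Ann. 252 (1980), 237--245.
\bibitem{Za71} O. Zariski, \emph{Some open questions in the theory of singularities}, Bull. Amer. Math. Soc. 77 (1971), 481--491.
\bibitem{Za79} O. Zariski, \emph{Foundations of a general theory of equisingularity on $r$-dimensional algebroid and algebraic varieties, of embedding dimension $r+1$}, Amer. J. Math. 101 (1979), 453--514.
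\end{thebibliography}

\end{document}
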